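\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\foc}{\mathfrak{foc}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}

\title[A short proof of a characterisation of nilpotent blocks]
{A short proof of the Kessar--Linckelmann--Navarro characterisation of nilpotent blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kessar, Linckelmann and Navarro characterised nilpotent blocks by the number
of their height zero characters, and by the sum of the squares of the degrees
of these characters. Their proof uses the hyperfocal subalgebra and its
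Clifford theory, a splitting theorem for fusion systems, and the structure
theorem for nilpotent blocks. We prove the full theorem without these tools.
Summing one table of multiplicities by rows and by columns reduces the main
implication to Tate's nilpotency criterion for fusion systems, which we then
prove by taking one determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $(K,\cO,k)$ a $p$-modular system, with $k$
algebraically closed and $K$ a splitting field for all subgroups of $G$. Let
$B$ be a block of $\cO G$ with maximal Brauer pair $(P,e_P)$, and let $\cF$ be
the associated saturated fusion system on $P$. The block is \emph{nilpotent}
if $\cF=\cF_P(P)$, that is, if every morphism of $\cF$ is conjugation by an
element of $P$. The \emph{focal subgroup}
\[
R=\foc(\cF)=\langle\, u^{-1}v : u,v\in P \text{ are $\cF$-conjugate}\,\rangle
\]
contains the derived subgroup $P'$. Let $i$ be a \emph{source idempotent},
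that is, a primitive idempotent of $B^P$ with $\Br_P(i)\neq0$. Let
$\Irr_0(B)$ be the set of height zero characters in $\Irr(B)$, and let $S$ be
a Sylow $p$-subgroup of $G$ containing $P$. We write $a_p$ for the $p$-part of
a positive integer $a$.

\begin{theorem}[Kessar--Linckelmann--Navarro {\cite[Theorem 1.1]{KLN}}]\label{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\bigl(\sum_{\chi\in\Irr_0(B)}\chi(1)^2\bigr)_p=|S:P|^2\,|P:R|$.
\item[(ii)] $\bigl(\sum_{\chi\in\Irr_0(B)}\chi(i)^2\bigr)_p=|P:R|$.
\item[(iii)] $|\Irr_0(B)|=|P:R|$.
\item[(iv)] $B$ is nilpotent.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
Theorem~\ref{main} is a block analogue of a result of Isaacs
\cite[Lemma 4]{Is}. The implication (iv)$\Rightarrow$(iii) goes back to
Brou\'e and Puig \cite{BP2}. That $|P:R|$ always divides $|\Irr_0(B)|$ is
shown by Robinson \cite{Ro}.

The only proof of Theorem~\ref{main} known to us is the original one. For the
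main implication (ii)$\Rightarrow$(iv), it passes to Puig's hyperfocal
subalgebra \cite{Pu00} of $iBi$ and applies Fan's Clifford theory \cite{Fa}.
It then shows that certain classes in a second cohomology group vanish. This
needs a splitting theorem of D\'iaz, Glesser, Park and Stancu
\cite[Proposition 5.3]{DGPS}, which rests on saturated subsystems of $p$-power
index and their characteristic idempotents. For the converse, \cite{KLN} uses
Puig's structure theorem for nilpotent blocks \cite{Pu88}.

\subsection*{What is new}
We prove Theorem~\ref{main} without any of the results just mentioned. There
are two new ingredients. The first is the following congruence, proved by a
double count in Section~\ref{s:count}. Put $n=\rank_{\cO}(iBi)/|P|$, which is
an integer.

\begin{theorem}\label{cong}
The sum $\sum_{\chi\in\Irr_0(B)}\chi(i)^2$ is divisible by $|P:R|$, and
\[
\frac{1}{|P:R|}\sum_{\chi\in\Irr_0(B)}\chi(i)^2\;\equiv\; n\,|R:P'| \pmod p .
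\]
\end{theorem}

Thus (ii) forces $R=P'$. That $R=P'$ implies $\cF=\cF_P(P)$ is Tate's
nilpotency criterion for fusion systems \cite{DGPS,CSV}. Quoting it would
bring back part of the machinery that we wish to avoid. Our second ingredient
is therefore a short direct proof of this criterion, given in
Section~\ref{s:tate}.

The results we quote are the standard facts (A)--(F) below. None of them
concerns nilpotency. All except (D), a textbook formula for generalised
decomposition numbers, are already used in \cite{KLN}, directly or through
\cite{DGPS}. For the easy implications (i)$\Leftrightarrow$(ii) and
(iii)$\Rightarrow$(ii) we follow \cite{KLN}.

\section{From characters of $B$ to characters of $P$}

The symbol $\equiv$ denotes congruence modulo $J(\cO)$; for integers this is
congruence modulo $p$. A function on a subgroup of $P$ is \emph{stable} if it
takes equal values on any two $\cF$-conjugate elements of that subgroup. Let
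$\rho$ be the regular character of $P$, let $L$ be the group of linear
characters of $P$, and let $\Lambda\le L$ be the subgroup of stable ones.
Then $\Lambda=\Irr(P/R)$, so
\[
|\Lambda|=|P:R|,\qquad |L:\Lambda|=|R:P'|.
\]

Replacing $i$ by an $N_G(P)$-conjugate does not change the numbers $\chi(i)$,
so we may assume that $\Br_P(i)e_P\ne0$. For $u\in P$, let $e_u$ be the block
of $kC_G(u)$ with $(\langle u\rangle,e_u)\le(P,e_P)$. By the definition of
inclusion of Brauer pairs, $\Br_{\langle u\rangle}(i)\in kC_G(u)e_u$. The
generalised decomposition numbers of $\chi\in\mathbb Z\Irr(B)$ are defined by
\[
\chi(us)=\sum_{\beta\in\IBr(C_G(u))}d^u_{\chi,\beta}\,\beta(s)
\qquad(s\in C_G(u)\ \text{$p$-regular}).
\]
Let $\chi^{(u)}$ be the class function, supported on the $p$-section of $u$,
obtained by keeping only the terms with $\beta\in\IBr(e_u)$. In particular,
$\chi^{(1)}$ equals $\chi$ on $p$-regular elements and is zero elsewhere.

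We use four facts from block theory.

\begin{enumerate}
\item[(A)] (Central characters and heights \cite[Chapter 3]{Na}.) For
$z\in Z(\cO G)$, the numbers $\chi(z)/\chi(1)$ with $\chi\in\Irr(B)$ lie in
$\cO$ and are congruent to one another. The numbers $\chi(1)/|G:P|$ also lie
in $\cO$, and they are units exactly for $\chi$ in the nonempty set
$\Irr_0(B)$. Hence, if $c_z$ denotes any one of the numbers
$\chi(z)/\chi(1)$, then
\begin{equation}\label{central}
\frac{\chi(z)}{|G:P|}\equiv c_z\,\frac{\chi(1)}{|G:P|}
\qquad\text{for all }\chi\in\Irr(B).
\end{equation}

\item[(B)] (Picaronny--Puig \cite{PP}.) The element $\Tr_P^G(i)$ is a unit of
$Z(B)$.

\item[(C)] (The $*$-construction of Brou\'e and Puig \cite{BP1}.) If $\eta$
is a stable character of $P$ and $\chi\in\Irr(B)$, then
\[
\eta*\chi:=\sum_u\eta(u)\chi^{(u)}\in\mathbb Z\Irr(B),
\]
where $u$ runs over representatives of the $\cF$-classes of $P$. We have
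$d^u_{\eta*\chi,\beta}=\eta(u)\,d^u_{\chi,\beta}$ for all $u\in P$ and
$\beta\in\IBr(e_u)$. The rule $(\lambda,\chi)\mapsto\lambda*\chi$ is a
degree-preserving action of $\Lambda$ on $\Irr(B)$.

\item[(D)] (Puig \cite[4.4]{Pu81}; see \cite[\S43]{Th}.) Let $u\in P$ and
$\chi\in\Irr(B)$, and let $j$ be a primitive idempotent of
$(\cO G)^{\langle u\rangle}$. If $\Br_{\langle u\rangle}(j)=0$, then
$\chi(uj)=0$. Otherwise $\chi(uj)=d^u_{\chi,\beta}$, where $\beta$ is the
Brauer character of the unique simple $kC_G(u)$-module not annihilated by
$\Br_{\langle u\rangle}(j)$.
\end{enumerate}

For $\chi\in\mathbb Z\Irr(B)$ define
\[
\widehat\chi(u)=\chi(ui)\qquad(u\in P).
\]
If $\chi$ is afforded by a $KG$-module $V_\chi$, then $\widehat\chi$ is the
character of the $KP$-module $iV_\chi$, and has degree $\chi(i)$. The
following properties are known; see \cite[\S5]{Pu81} or \cite{Li} for (c), and
\cite{Ro} for (d). We include the short proofs.

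\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item[(a)] There is $c\in\cO^\times$ with $\chi(i)\equiv c\,\chi(1)/|G:P|$
for all $\chi\in\Irr(B)$. In particular, $\chi$ has height zero if and only
if $p\nmid\chi(i)$.
\item[(b)] The number $n$ is an integer, and
$\sum_{\chi\in\Irr(B)}\chi(i)\,\widehat\chi=n\rho$.
\item[(c)] $\widehat{\eta*\chi}=\eta\,\widehat\chi$ for every stable
character $\eta$ of $P$ and every $\chi\in\Irr(B)$.
\item[(d)] $\Lambda$ acts freely on $\Irr_0(B)$, preserving $\chi(1)$ and
$\chi(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $z=\Tr_P^G(i)$ in \eqref{central}. Then $\chi(z)=|G:P|\chi(i)$, and
$c_z$ is a unit by (B).

(b) Let $P$ act on $iBi$ by left multiplication. Since
$K\otimes_\cO iBi\cong\prod_\chi\operatorname{End}_K(iV_\chi)$, the character
afforded is $\sum_\chi\chi(i)\widehat\chi$. The projection $a\mapsto iai$
shows that $iBi$ is a direct summand of the free $\cO P$-module $\cO G$. As
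$\cO P$ is local, $iBi$ is free, necessarily of rank $n$.

(c) Fix $u\in P$ and write $i$ as a sum of orthogonal primitive idempotents
$j$ of $(\cO G)^{\langle u\rangle}$. Each $\Br_{\langle u\rangle}(j)$ lies in
$kC_G(u)e_u$. By (D) and linearity, there are integers $m_\beta$ such that
$\widehat\psi(u)=\sum_{\beta\in\IBr(e_u)}m_\beta\,d^u_{\psi,\beta}$ for all
$\psi\in\mathbb Z\Irr(B)$. By (C), passing from $\psi=\chi$ to
$\psi=\eta*\chi$ multiplies every term by $\eta(u)$.

(d) The action preserves $\chi(1)$ by (C), and $\chi(i)=\widehat\chi(1)$ by
(c). Suppose that $\lambda*\chi=\chi$ with $\lambda\in\Lambda$ and
$\chi\in\Irr_0(B)$. Then $\lambda\widehat\chi=\widehat\chi$, and taking
determinants gives $\lambda^{\chi(i)}=1$. Since $p\nmid\chi(i)$, we get
$\lambda=1$.
\end{proof}

From now on, $X$ is a set of representatives of the $\Lambda$-orbits on
$\Irr_0(B)$, and
\[
\sigma=\sum_{\chi\in X}\chi(i)^2 .
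\]
By Lemma~\ref{basic}(d),
\begin{equation}\label{orbits}
|\Irr_0(B)|=|P:R|\,|X|,\qquad
\sum_{\chi\in\Irr_0(B)}\chi(i)^2=|P:R|\,\sigma .
\end{equation}

\section{The double count}\label{s:count}

\begin{proof}[Proof of Theorem~\ref{cong}]
By \eqref{orbits}, we must show that $\sigma\equiv n|R:P'|$. Consider the
table of integers
\[
w(\chi,\mu)=\chi(i)\,\langle\widehat\chi,\mu\rangle
\qquad(\chi\in\Irr_0(B),\ \mu\in L).
\]
Nonlinear irreducible characters of $P$ have degree divisible by $p$, so the
row sums satisfy
\[
\sum_{\mu\in L}w(\chi,\mu)\equiv\chi(i)\,\widehat\chi(1)=\chi(i)^2 .
\]
By Lemma~\ref{basic}(a) and (b), the column sums satisfy
\[
\sum_{\chi\in\Irr_0(B)}w(\chi,\mu)\equiv
\sum_{\chi\in\Irr(B)}\chi(i)\langle\widehat\chi,\mu\rangle
=\langle n\rho,\mu\rangle=n .
\]
By Lemma~\ref{basic}(c), $w(\lambda*\chi,\lambda\mu)=w(\chi,\mu)$ for all
$\lambda\in\Lambda$. Let $Y$ be a transversal for $\Lambda$ in $L$. Since
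$\Lambda$ acts freely on both factors of $\Irr_0(B)\times L$, each of the sets
$X\times L$ and $\Irr_0(B)\times Y$ meets every $\Lambda$-orbit on this
product exactly once. Therefore
\[
\sigma\equiv\sum_{X\times L}w=\sum_{\Irr_0(B)\times Y}w
\equiv n|Y|=n\,|R:P'|.\qedhere
\]
\end{proof}

\section{Tate's criterion}\label{s:tate}

In this section $\cF$ may be any saturated fusion system on a finite
$p$-group $P$, and characters are complex. We write $u^x=x^{-1}ux$. We use two
facts about fusion systems.

\begin{enumerate}
\item[(E)] (Alperin's fusion theorem \cite[Theorem A.10]{BLO}.) Every
morphism of $\cF$ is a composite of restrictions of inner automorphisms of
$P$ and of $\cF$-automorphisms of $p'$-order of subgroups of $P$.

The usual statement has arbitrary $\cF$-automorphisms of fully normalised
subgroups $U$. It gives this form because $\Aut_\cF(U)$ is generated by its
Sylow $p$-subgroup $\Aut_P(U)$ and its $p'$-elements.

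\item[(F)] (Existence of a characteristic biset
\cite[Proposition 5.5]{BLO}.) There is a finite set $\Omega$, with commuting
free left and right actions of $P$, that has the following properties.
\begin{enumerate}
\item[(F1)] For $\omega\in\Omega$, let
$U_\omega=\{u\in P:u\omega\in\omega P\}$. The homomorphism
$\varphi_\omega\colon U_\omega\to P$ defined by
$u\omega=\omega\varphi_\omega(u)$ belongs to $\cF$.
\item[(F2)] For each $v\in P$, the number
$f(u,v)=|\{\omega\in\Omega:u\omega=\omega v\}|$ is a stable function of
$u\in P$.
\item[(F3)] The integer $m=|\Omega|/|P|$ is prime to $p$.
\end{enumerate}
For the fusion system of a finite group on a Sylow subgroup, one can take
$\Omega$ to be the group itself.
\end{enumerate}

\begin{proposition}\label{tate}
If $\foc(\cF)=P'$, then $\cF=\cF_P(P)$.
\end{proposition}

As in Gagola--Isaacs \cite{GI} and in \cite{DGPS}, we study the hyperfocal
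subgroup $Q$ modulo $[Q,P]$. The use of determinants of induced characters in
place of transfer is classical; see \cite{Yo}. The simplification is that a
suitable character of $P$ can be written down directly from $\Omega$, so no
fusion subsystem on $Q$ is needed.

\begin{proof}
Let $Q$ be generated by the subgroups
$[U,\alpha]=\langle u^{-1}\alpha(u):u\in U\rangle$, where $U\le P$ and
$\alpha\in\Aut_\cF(U)$ has $p'$-order. Then $Q$ is normal in $P$, and
$Q\le\foc(\cF)=P'$. By (E), it suffices to prove that $Q=1$. If $Q\neq 1$,
then $[Q,P]<Q$. So it suffices to show that every $P$-invariant linear
character $\theta$ of $Q$ is trivial.

Note first that every \emph{stable} linear character of $Q$ is trivial.
Indeed, by coprime action, each $W=[U,\alpha]$ as above satisfies
$W=[W,\alpha]$. So $Q$ is generated by elements $u^{-1}\alpha(u)$ with both
$u$ and $\alpha(u)$ in $Q$.

\smallskip\noindent\emph{Step 1: a character of $P$.}
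Let $\Delta$ be a set of representatives of the orbits $P\omega P$ in
$\Omega$. By (E), every morphism of $\cF$ agrees modulo $Q$ with conjugation
by some element of $P$. Replacing $\omega$ by $\omega y$, with $y\in P$,
replaces $\varphi_\omega(u)$ by $\varphi_\omega(u)^y$. Hence, by (F1), we can
choose $\Delta$ so that
\[
\varphi_\omega(u)\in uQ\qquad(\omega\in\Delta,\ u\in U_\omega).
\]
Define $\delta_\omega(u)=\theta(u^{-1}\varphi_\omega(u))$. This is a linear
character of $U_\omega$, because $\theta$ is $P$-invariant and
\[
(uv)^{-1}\varphi_\omega(uv)=
\bigl(u^{-1}\varphi_\omega(u)\bigr)^v\cdot v^{-1}\varphi_\omega(v).
\]
Put
\[
\zeta=\sum_{\omega\in\Delta}\Ind_{U_\omega}^P(\delta_\omega).
\]
Let $T_\omega$ be a set of representatives of the cosets $xU_\omega$ in $P$.
Every element of $\Omega$ is uniquely of the form $x\omega y$ with
$\omega\in\Delta$, $x\in T_\omega$ and $y\in P$. In particular,
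$\zeta(1)=\sum_{\omega\in\Delta}|T_\omega|=m$.

\smallskip\noindent\emph{Step 2: the character $\xi=\theta\cdot\zeta|_Q$ of
$Q$ is stable.}
Let $u\in Q$ and $v\in P$. The equation $u(x\omega y)=(x\omega y)v$ holds if
and only if $u^x\in U_\omega$ and $v=\varphi_\omega(u^x)^y$. In that case
$v\in Q$ and
$\theta(v)=\theta(\varphi_\omega(u^x))=\theta(u)\,\delta_\omega(u^x)$. Summing
over all elements $x\omega y$ of $\Omega$ gives
\[
\sum_{v\in Q}f(u,v)\,\theta(v)
=|P|\,\theta(u)\sum_{\omega\in\Delta}\
\sum_{\substack{x\in T_\omega\\ u^x\in U_\omega}}\delta_\omega(u^x)
=|P|\,\xi(u).
\]
The left side is a stable function of $u$, by (F2).

\smallskip\noindent\emph{Step 3: the determinant.}
The value $(\det\xi)(u)$ is determined by the values of $\xi$ on the powers of
$u$. So $\det\xi$ is a stable linear character of $Q$, and hence is trivial.
Also $\det\zeta$ is trivial on $Q$, since $Q\le P'$. Thus
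\[
1=\det\xi=\theta^m\cdot(\det\zeta)|_Q=\theta^m .
\]
By (F3), $\theta=1$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By \eqref{orbits}, condition (ii) says that $p\nmid\sigma$, and condition
(iii) says that $|X|=1$.

\smallskip\noindent\textbf{(i)$\Leftrightarrow$(ii).}
Put $\tau=\sum_{\chi\in X}(\chi(1)/|G:P|)^2\in\cO$. By
Lemma~\ref{basic}(d),
\[
\sum_{\chi\in\Irr_0(B)}\chi(1)^2=|G:P|^2\,|P:R|\,\tau .
\]
So (i) says that $\tau$ is a unit of $\cO$. By Lemma~\ref{basic}(a),
$\sigma\equiv c^2\tau$ with $c$ a unit, so this is equivalent to
$p\nmid\sigma$.

\smallskip\noindent\textbf{(iii)$\Rightarrow$(ii).}
If $X=\{\chi\}$, then $\sigma=\chi(i)^2$ is prime to $p$ by
Lemma~\ref{basic}(a).

\smallskip\noindent\textbf{(ii)$\Rightarrow$(iv).}
If $p\nmid\sigma$, then $p\nmid|R:P'|$ by Theorem~\ref{cong}. Hence $R=P'$,
and $B$ is nilpotent by Proposition~\ref{tate}.

\smallskip\noindent\textbf{(iv)$\Rightarrow$(iii).}
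This is contained in \cite{BP2}. We give a direct proof, adapting the
classical argument of Brauer and Feit on inner products over $p$-regular
elements (see \cite[Chapter 3]{Na}).

As $\cF=\cF_P(P)$, every character of $P$ is stable, and $\Lambda=L$. Fix
$\psi\in\Irr_0(B)$. By (C), we can write
\[
\rho*\psi=|P|\,\psi^{(1)}=\sum_{\chi\in\Irr(B)}a_\chi\chi,
\qquad a_\chi\in\mathbb Z .
\]
Lemma~\ref{basic}(c) gives
$\sum_\chi a_\chi\widehat\chi=\rho\,\widehat\psi=\psi(i)\rho$. The trivial
character occurs here with multiplicity $\psi(i)$, which is prime to $p$. So
some $a_\chi$ is prime to $p$.

Let $z=\sum_g\psi(g^{-1})g\in Z(\cO G)$, where $g$ runs over the $p$-regular
elements of $G$. By \eqref{central},
\[
a_\chi=|P|\,\langle\chi,\psi^{(1)}\rangle=\frac{\chi(z)}{|G:P|}
\equiv c_z\,\frac{\chi(1)}{|G:P|}\qquad\text{for all }\chi\in\Irr(B).
\]
Hence $c_z$ is a unit, and so $a_\chi\not\equiv0$ for every
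$\chi\in\Irr_0(B)$. Since $\rho=\sum_{\eta\in\Irr(P)}\eta(1)\eta$, every such
$\chi$ satisfies
\[
0\not\equiv a_\chi=\sum_{\eta\in\Irr(P)}\eta(1)\langle\chi,\eta*\psi\rangle
\equiv\sum_{\lambda\in\Lambda}\langle\chi,\lambda*\psi\rangle .
\]
The characters $\lambda*\psi$ are irreducible, so $\chi=\lambda*\psi$ for some
$\lambda\in\Lambda$. Thus $|X|=1$. \qed

\end{document}
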